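\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A sharp instability theorem for\\ nonautonomous differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle Chetaev's problem of whether a positive Lyapunov exponent $\lambda$ of a regular time-dependent linearization implies Lyapunov instability. If the derivatives of every order of the nonlinearity are bounded uniformly in time, the answer is yes, even without regularity. For nonlinearities of class $C^r$, or of size $O(\|x\|^r)$, with $1<r<\infty$, the answer is no. In these classes we prove instability under the condition
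$$\lambda>\frac{\Omega}{r},$$
where $\Omega$ is the upper central exponent, and we construct a globally asymptotically stable planar system whose linearization is regular and has $\lambda=\Omega/r>0$.
\end{abstract}

\section{Introduction}
A positive Lyapunov exponent is the most widely used evidence that a motion is unstable. For equilibria and periodic motions this inference is a classical theorem. For general motions, the passage from the linearization to the nonlinear system is more delicate. Lyapunov proved that negative exponents imply asymptotic stability when the linearization is regular, and Perron \cite{Perron} showed that regularity cannot be omitted; see \cite{BVGN,LK} for the subsequent theory.

Our subject is the instability of the trivial solution of
\begin{equation}\label{main}
\dot x=A(t)x+f(t,x),\qquad t\ge0,\quad x\in\R^d,
\end{equation}
where $A$ is continuous and bounded, and $f$ is continuous and of higher order in $x$. The linearization is
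\begin{equation}\label{lin}
\dot y=A(t)y .
\end{equation}
For a real number $r>1$ we consider two meanings of ``higher order''. Each is required to hold for some $\kappa,\rho>0$ and all $t\ge0$.
\begin{itemize}
\item[$(P_r)$] $\|f(t,x)\|\le\kappa\|x\|^r$ for $\|x\|<\rho$.
\item[$(S_r)$] $f(t,0)=0$, $D_xf(t,0)=0$ and $\|f(t,\cdot)\|_{C^r(B_\rho)}\le\kappa$, the derivatives in this norm being continuous in $(t,x)$.
\end{itemize}
In the classical setting, $f$ is a power series in $x$ which starts with quadratic terms and is bounded on a complex ball uniformly in $t$. Then $(S_r)$ holds for every $r$.

In the 1940s Chetaev published the counterpart of Lyapunov's theorem for instability, see \cite{Chetaev}. Leonov later found a gap in the proof. Under $(P_r)$, the conclusion was recovered only as instability in the sense of Krasovskii, which means that no bound $\|x(t)\|\le R\|x(0)\|$ holds for all small initial values; see Leonov and Kuznetsov \cite{LK} and \cite{Leonov}. This does not exclude Lyapunov stability. To our knowledge the original assertion has remained undecided, so we record it as a conjecture.

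\begin{conjecture}[Chetaev]
If \eqref{lin} is regular and has a positive Lyapunov exponent, and $f$ is of higher order, then the trivial solution of \eqref{main} is unstable in the sense of Lyapunov.
\end{conjecture}

We decide the conjecture in each of the classes above. Let $\lambda$ be the largest Lyapunov exponent of \eqref{lin}, and $\Omega$ its upper central exponent.
\begin{itemize}
\item[(i)] It is true if $(S_r)$ holds for every $r$, in particular in the classical setting. Regularity is not needed (Theorem~\ref{thm:main}).
\item[(ii)] For each finite $r$ it is false, even if $(P_r)$ and $(S_r)$ both hold. Every Lyapunov spectrum with nonpositive sum occurs for the regular linearization of a globally asymptotically stable system in dimension $d\ge2$ (Theorem~\ref{thm:example}).
\item[(iii)] Under either $(P_r)$ or $(S_r)$, the inequality $r\lambda>\Omega$ implies instability, while $r\lambda=\Omega>0$ does not (Theorems~\ref{thm:main} and~\ref{thm:example}).
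\end{itemize}
The method also shows that every relatively compact orbit of a $C^\infty$ map with a positive Lyapunov exponent depends sensitively on its initial value. It yields linearized instability for Navier--Stokes flows and for Caputo systems with general time dependence.

We argue by contradiction, following the instability theorem of Cong, Doan, Siegmund and Tuan \cite{CDST} for autonomous fractional systems. They assume stability and estimate a Lyapunov--Perron operator in an exponentially weighted norm, with a constant which is small because the \emph{unweighted} norm is small. They conclude by means of a spectral splitting, which \eqref{lin} need not possess. We prove a similar two-norm estimate for the $C^r$ norm of a whole segment of solutions. Stability forces this norm to grow no faster than about $e^{\Omega t}$, however large $r$ is. By interpolation, the first derivative then grows no faster than about $e^{\Omega t/r}$. Other related work is discussed in Remark~\ref{discussion}.

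Section 2 collects definitions and two inequalities for H\"older norms. The instability theorem is proved in Section 3, the counterexamples are built in Section 4, and Section 5 treats other classes of equations.

We end the introduction with notation. The space $\R^d$ carries the Euclidean norm and has standard basis $e_1,\dots,e_d$. In a Banach space $E$, $B_\rho$ is the open ball of radius $\rho$ about $0$. For $r>1$ we always write
\[
r=k+\beta,\qquad k\in\{1,2,\dots\},\quad 0<\beta\le1,\qquad \gamma:=\min\{1,r-1\}.
\]
We denote by $\|g\|_0$ the supremum norm of a map $g$ and by $[g]_\beta$ its H\"older seminorm, and put
\[
\|g\|_{C^r}:=\max\big\{\|g\|_0,\|Dg\|_0,\dots,\|D^kg\|_0,[D^kg]_\beta\big\}.
\]
For curves $u:[0,1]\to E$ we shorten this to $\|u\|_r$. Thus, for integer $r$, our hypotheses only ask for a Lipschitz derivative of order $r-1$. The examples will be $C^r$ in the usual sense as well.

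\section{Preliminaries}
\subsection{Lyapunov exponents and stability}
Let $X(t,s)$ be the evolution matrix of \eqref{lin} and $M:=\sup_{t\ge0}\|A(t)\|$. The \emph{Lyapunov exponents} $\lambda=\lambda_1\ge\dots\ge\lambda_d$ are the values, with multiplicities, of
\[
\limsup_{t\to\infty}\frac1t\ln\|X(t,0)v\|,\qquad v\ne0 .
\]
System \eqref{lin} is \emph{regular} if
\[
\lambda_1+\dots+\lambda_d=\liminf_{t\to\infty}\frac1t\int_0^t\tr A(\tau)\,d\tau .
\]
Vinograd's \emph{upper central exponent} (see \cite{BVGN}) is
\begin{equation}\label{Omega}
\Omega:=\inf_{T>0}\ \limsup_{n\to\infty}\frac1{nT}\sum_{j=0}^{n-1}\ln\|X((j+1)T,jT)\| .
\end{equation}
It satisfies $\lambda\le\Omega\le M$.

\begin{definition}
The trivial solution of \eqref{main} is \emph{stable} if to each $\eps>0$ there corresponds $\delta>0$ such that every maximal solution with $\|x(0)\|<\delta$ exists on $[0,\infty)$ and satisfies $\sup_t\|x(t)\|\le\eps$. Otherwise it is \emph{unstable}. Any other solution, or an orbit of a map, is called stable or unstable according to the behavior of the deviations from it.
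\end{definition}

Uniqueness of solutions is not assumed under $(P_r)$.

\subsection{H\"older norms}
The next two lemmas are forms of the Landau--Kolmogorov inequality and of Moser's composition estimate, see \cite{Moser} and \cite[Appendix A]{Hormander}. We prove them because the small factor in the second one is essential.

\begin{lemma}\label{lem:interp}
There is $C_1=C_1(r)$ with the following property. Let $u:[0,1]\to E$ satisfy $0<\|u\|_r<\infty$, and put $m:=\|u\|_0$ and $h:=(m/\|u\|_r)^{1/r}\in(0,1]$. Then
\begin{equation}\label{scales}
\|u^{(j)}\|_0\le C_1mh^{-j},\qquad [u^{(j)}]_\beta\le C_1mh^{-j-\beta},\qquad 0\le j\le k .
\end{equation}
In particular,
\begin{equation}\label{interp}
\|u'\|_0^r\le C_1^r\,\|u\|_0^{r-1}\|u\|_r .
\end{equation}
\end{lemma}
\begin{proof}
Fix $s\in[0,1]$ and choose $\tau=\pm h/(2k)$ so that $s+k\tau\in[0,1]$. For $i=0,\dots,k$, Taylor's formula gives
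\[
\Big\|\sum_{j=0}^k i^j\,\frac{\tau^ju^{(j)}(s)}{j!}\Big\|\le\|u(s+i\tau)\|+[u^{(k)}]_\beta\,h^r\le2m .
\]
Inverting the Vandermonde matrix $(i^j)_{0\le i,j\le k}$ yields the first inequality in \eqref{scales}. For $j<k$ the second follows from $[v]_\beta\le(2\|v\|_0)^{1-\beta}\|v'\|_0^\beta$, after enlarging $C_1$. For $j=k$ it follows from $\|u\|_r=mh^{-r}$. The first inequality with $j=1$ is \eqref{interp}.
\end{proof}

\begin{lemma}\label{lem:tame}
There is $C_2=C_2(r)$ with the following property. Let $g:B_\rho\to E$ satisfy $g(0)=0$, $Dg(0)=0$ and $\|g\|_{C^r}\le\kappa$. If $\|u\|_r<\infty$ and $\|u\|_0<\min\{1,\rho\}$, then
\[
\|g\circ u\|_r\le C_2\,\kappa\,\|u\|_0^\gamma\,\|u\|_r .
\]
\end{lemma}
\begin{proof}
We may assume $u\neq0$. Let $m,h$ be as in Lemma~\ref{lem:interp}, and let $C$ denote constants depending only on $r$. For $\|x\|\le m$ we have $\|Dg(x)\|\le\kappa m^\gamma$ and $\|g(x)\|\le\kappa m^{1+\gamma}$. For $1\le j\le k$, the derivative $(g\circ u)^{(j)}$ is a sum of at most $C$ terms
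\begin{equation}\label{Faa}
D^lg(u)\big(u^{(i_1)},\dots,u^{(i_l)}\big),\qquad i_1,\dots,i_l\ge1,\quad i_1+\dots+i_l=j .
\end{equation}
By \eqref{scales}, such a term is bounded by $C\kappa m^{1+\gamma}h^{-j}$ if $l=1$, and by $C\kappa m^lh^{-j}\le C\kappa m^{1+\gamma}h^{-j}$ if $l\ge2$.

For $j=k$ we estimate the H\"older seminorm of \eqref{Faa} one factor at a time. When the seminorm falls on some $u^{(i)}$, the preceding bound is multiplied by $h^{-\beta}$. When it falls on $D^lg(u)$, we use
\begin{align*}
[D^lg(u)]_\beta&\le\kappa[u]_\beta\le C\kappa mh^{-\beta}\qquad(l<k),\\
[D^kg(u)]_\beta&\le\kappa\|u'\|_0^\beta\le C\kappa m^\beta h^{-\beta}.
\end{align*}
The resulting contributions are at most $C\kappa m^{l+1}h^{-r}$ and $C\kappa m^rh^{-r}$, respectively. Since $m,h\le1$ and $1+\gamma=\min\{2,r\}$, all these bounds are at most $C\kappa m^{1+\gamma}h^{-r}=C\kappa m^\gamma\|u\|_r$.
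\end{proof}

\section{Instability of Nonautonomous Differential Equations}
Our main theorem is the following. It does not require \eqref{lin} to be regular.

\begin{theorem}\label{thm:main}
Consider \eqref{main} with $A$ continuous and bounded.
\begin{itemize}
\item[(a)] If $f$ satisfies $(P_r)$ or $(S_r)$ for some $r>1$, and $r\lambda>\Omega$, then the trivial solution is unstable.
\item[(b)] If $f$ satisfies $(S_r)$ for every $r>1$, with $\kappa$ and $\rho$ allowed to depend on $r$, and $\lambda>0$, then the trivial solution is unstable.
\end{itemize}
\end{theorem}

The proof has three preparatory steps. We pass to discrete time, choose a weight, and estimate the Lyapunov--Perron operator with this weight. The last two steps are carried out in a Banach space, for use in Section 5.

\medskip
{\bf Reduction to a difference equation}

\begin{lemma}\label{lem:reduction}
Fix $T>0$ and put $A_n:=X((n+1)T,nT)$.
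\begin{itemize}
\item[(i)] Under $(P_r)$ there is $\kappa'$ such that, for every solution with $\sup_t\|x(t)\|<\min\{1,\rho\}$, the points $x_n:=x(nT)$ satisfy $\|x_{n+1}-A_nx_n\|\le\kappa'\|x_n\|^r$.
\item[(ii)] Under $(S_r)$ the maps $x(nT)\mapsto x((n+1)T)$ are defined on a common ball about $0$. They have the form $A_n+g_n$, where $g_n(0)=0$, $Dg_n(0)=0$ and $\sup_n\|g_n\|_{C^r}<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Gronwall's inequality gives $\|x(t)\|\le e^{(M+\kappa)T}\|x_n\|$ on $[nT,(n+1)T]$. By variation of constants we may take $\kappa'=\kappa Te^{MT+r(M+\kappa)T}$.

(ii) Solutions starting in the ball of radius $\rho e^{-(M+\kappa)T}$ stay in $B_\rho$ for a time $T$. Their derivatives of order $j\le k$ in the initial value solve the variational equations. These are linear, with coefficient $A+D_xf$ bounded by $M+\kappa$. Their inhomogeneities are polynomials in $D_x^lf$, $l\le j$, and in the derivatives of lower order. Apply Gronwall's inequality successively for $j=1,\dots,k$, and then to the difference of the $k$th derivatives at two initial values. This bounds the $C^r$ norm in terms of $M,\kappa,\rho,T,r$ only. Along the trivial solution the first variational equation is \eqref{lin}, so the derivative at $0$ is $A_n$.
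\end{proof}

{\bf Choice of the weight}

Let $A_n$, $n\ge0$, be bounded linear operators on a Banach space $E$, not necessarily invertible. Put $\Phi(n,j):=A_{n-1}\cdots A_j$ and $\Phi(n,n):=I$. Let $a_n\ge\|A_n\|$ be numbers with $0<\inf a_n\le\sup a_n<\infty$. Suppose that $v$ is a unit vector for which $y_n:=\Phi(n,0)v$ satisfies
\begin{equation}\label{gap}
r\limsup_{n\to\infty}\frac1n\ln\|y_n\|>\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\ln a_j .
\end{equation}
Fix $\eta>0$ smaller than the difference of the two sides, and define
\[
w_0:=1,\qquad w_n:=e^{\eta n}a_0\cdots a_{n-1},\qquad K:=\frac1{(e^\eta-1)\inf_n a_n}.
\]
By the choice of $\eta$,
\begin{equation}\label{unbounded}
\sup_{n\ge0}\frac{\|y_n\|^r}{w_n}=\infty .
\end{equation}
For $j<n$ we have $\|\Phi(n,j+1)\|\,w_j\le a_j^{-1}e^{-\eta(n-j)}w_n$. Hence
\begin{equation}\label{kernel}
\|\Phi(n,j)\|\le\frac{w_n}{w_j}\quad(j\le n),\qquad\sum_{j=0}^{n-1}\|\Phi(n,j+1)\|\,w_j\le Kw_n .
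\end{equation}

{\bf The Lyapunov--Perron operator on curves}

Consider the difference equation
\begin{equation}\label{diff}
x_{n+1}=A_nx_n+g_n(x_n),
\end{equation}
where $g_n(0)=0$, $Dg_n(0)=0$ and $\|g_n\|_{C^r(B_\rho)}\le\kappa$ for all $n$. For a finite sequence $\xi=(\xi_0,\dots,\xi_N)$ of $C^r$ curves $\xi_n:[0,1]\to B_\rho$ we set
\[
(\mathcal T\xi)_n:=\sum_{j=0}^{n-1}\Phi(n,j+1)\,(g_j\circ\xi_j),\qquad 0\le n\le N .
\]
The weight dominates every direction of the linear equation, so no sum over future times appears. We use the two norms
\[
\|\xi\|_\infty:=\max_{n\le N}\|\xi_n\|_0,\qquad\|\xi\|_w:=\max_{n\le N}\frac{\|\xi_n\|_r}{w_n}.
\]
The following is our analogue of the weighted estimate in \cite{CDST}.

\begin{proposition}\label{prop:T}
If $\|\xi\|_\infty<\min\{1,\rho\}$, then
\[
\|\mathcal T\xi\|_w\le KC_2\kappa\,\|\xi\|_\infty^\gamma\,\|\xi\|_w .
\]
\end{proposition}
\begin{proof}
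Lemma~\ref{lem:tame} gives $\|g_j\circ\xi_j\|_r\le C_2\kappa\|\xi\|_\infty^\gamma\|\xi\|_w\,w_j$. Applying a linear operator to a curve multiplies its $C^r$ norm by at most the operator norm. Now sum over $j$ and use \eqref{kernel}.
\end{proof}

\begin{proposition}\label{prop:smooth}
Assume \eqref{gap}. For every sufficiently small $\eps>0$ and every $\delta>0$ there is $s\in(0,1]$ such that the solution of \eqref{diff} with $x_0=\delta sv$ satisfies $\|x_n\|>\eps$ for some $n$.
\end{proposition}
\begin{proof}
Let $\eps<\min\{1,\rho\}$ satisfy $KC_2\kappa\eps^\gamma\le\frac12$, and suppose that the assertion fails for some $\delta$. Then the solution $u_n(s)$ with $u_0(s)=\delta sv$ exists for all $n$ and all $s\in[0,1]$, and $\|u_n\|_0\le\eps$. By induction and Lemma~\ref{lem:tame}, each $\|u_n\|_r$ is finite.

Fix $N$ and let $u=(u_0,\dots,u_N)$. Variation of constants gives
\[
u_n(s)=\delta s\,y_n+(\mathcal Tu)_n(s).
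\]
The curve $s\mapsto\delta sy_n$ has $C^r$ norm $\delta\|y_n\|\le\delta w_n$. Proposition~\ref{prop:T} therefore yields $\|u\|_w\le\delta+\frac12\|u\|_w$, and so
\[
\|u_N\|_r\le2\delta w_N .
\]
Since $u_n(0)=0$ and $Dg_n(0)=0$ for all $n$, the chain rule gives $u_N'(0)=\delta y_N$. By \eqref{interp},
\[
\delta^r\|y_N\|^r\le 2C_1^r\,\eps^{r-1}\delta\,w_N .
\]
This holds for every $N$, which contradicts \eqref{unbounded}.
\end{proof}

When only a power bound is available, we use the same weight up to a suitably chosen final time.

\begin{proposition}\label{prop:power}
Assume \eqref{gap} and let $\kappa>0$. There are $\eps>0$ and arbitrarily small vectors $x_0$ with the following property: every sequence which starts at $x_0$ and satisfies $\|x_{n+1}-A_nx_n\|\le\kappa\|x_n\|^r$ for all $n$ has $\sup_n\|x_n\|\ge\eps/2$.
\end{proposition}
\begin{proof}
Choose $\eps$ with $K\kappa(2\eps)^r\le\eps/2$. By \eqref{unbounded} there are infinitely many $N$ such that
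\[
\frac{\|y_n\|^r}{w_n}\le\frac{\|y_N\|^r}{w_N}\qquad\text{for all }n\le N,
\]
and the right side tends to infinity along these $N$. Since $\|y_N\|\le w_N$, we have $\|y_N\|^{r-1}\ge\|y_N\|^r/w_N$. Thus $x_0:=\eps v/\|y_N\|$ can be made arbitrarily small.

Fix such an $N$ and put $q_n:=(w_n/w_N)^{1/r}$, so that $\|y_n\|\le q_n\|y_N\|$ for $n\le N$. By \eqref{kernel},
\[
\|y_N\|\le q_n^{-r}\|y_n\|\le q_n^{1-r}\|y_N\|,
\]
and hence $q_n\le1$. We claim that
\begin{equation}\label{boot}
\Big\|x_n-\frac{\eps y_n}{\|y_N\|}\Big\|\le\frac\eps2\,q_n,\qquad0\le n\le N .
\end{equation}
This is clear for $n=0$. If it holds for all $j<n$, then $\|x_j\|\le2\eps q_j$ for these $j$. By variation of constants and \eqref{kernel}, the left side of \eqref{boot} is then at most
\[
\sum_{j=0}^{n-1}\|\Phi(n,j+1)\|\,\kappa(2\eps)^r\frac{w_j}{w_N}\le K\kappa(2\eps)^rq_n^r\le\frac\eps2\,q_n .
\]
This proves \eqref{boot}. Taking $n=N$ gives $\|x_N\|\ge\eps/2$.
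\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Choose $T$ for which the upper limit in \eqref{Omega} is less than $r\lambda$. Put $A_n:=X((n+1)T,nT)$ and $a_n:=\|A_n\|\in[e^{-MT},e^{MT}]$. Let $v$ be a unit vector with Lyapunov exponent $\lambda$. As $A$ is bounded, this exponent can be computed along the times $nT$. Hence \eqref{gap} holds.

Suppose that the trivial solution is stable. Then all solutions with sufficiently small initial value are global and remain in any prescribed ball about $0$. Under $(S_r)$ this contradicts Lemma~\ref{lem:reduction}(ii) and Proposition~\ref{prop:smooth}. Under $(P_r)$ it contradicts Lemma~\ref{lem:reduction}(i) and Proposition~\ref{prop:power}.

(b) Apply (a) with any $r>\max\{1,M/\lambda\}$.
\end{proof}

\section{Stable Systems with a Positive Lyapunov Exponent}
The next theorem disproves the conjecture for every finite $r$. It also shows that the inequality in Theorem~\ref{thm:main}(a) cannot be relaxed, even for regular systems.

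\begin{theorem}\label{thm:example}
Let $r>1$ and $d\ge2$, and let $\lambda_1\ge\dots\ge\lambda_d$ be real numbers with $\lambda_1+\dots+\lambda_d\le0$. There are $C^\infty$ functions $A$ and $f$ such that:
\begin{itemize}
\item[(i)] $A$ is bounded, and \eqref{lin} is regular with Lyapunov exponents $\lambda_1,\dots,\lambda_d$;
\item[(ii)] $f$ satisfies both $(P_r)$ and $(S_r)$;
\item[(iii)] the trivial solution of \eqref{main} is stable, and all solutions tend to $0$, uniformly for bounded sets of initial values.
\end{itemize}
If $d=2$ and $\lambda_1=-\lambda_2>0$, then moreover $\Omega=r\lambda_1$.
\end{theorem}

Here the derivatives of $f$ of high order are not claimed to be bounded uniformly in $t$, so there is no conflict with Theorem~\ref{thm:main}(b). The plan is to factor a hyperbolic matrix into shears, and to replace each shear by a map which has the same derivative at $0$ but moves no point far.

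\medskip
{\bf Construction of a saturated shear}

Fix $\psi\in C_c^\infty(\R)$ with $|\psi|\le1$ and $\psi(z)=z$ near $0$, and put $\chi(z):=\psi(z)-z$. Then $|\chi(z)|\le C|z|^r$ on $\R$, and all derivatives of $\chi$ of positive order are bounded. In this section, $C$ denotes constants independent of $n$, $t$ and $x$.

Put $p:=4(d-1)$ and $t_n:=n(n-1)/2$ for $n\ge1$. Divide the interval $[t_n,t_{n+1}]$, which has length $n$, into $3p+1$ equal \emph{slots}. Let $\theta\ge0$ be a $C^\infty$ function which vanishes near the ends of each slot, has integral $1$ over each slot, and satisfies $\theta\le C/n$ on $[t_n,t_{n+1}]$.

Given indices $i\ne j$ and $c\in\R$, set
\[
\omega:=n(1+|c|),\qquad Q:=\omega^r .
\]
A \emph{block of type $(i,j,c)$} occupies three consecutive slots of $[t_n,t_{n+1}]$. In it, all coordinates except $x_j$ are constant, and $x_j$ obeys successively
\begin{equation}\label{block}
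\dot x_j=-\theta(t)(\ln Q)\,x_j,\qquad
\dot x_j=\frac{\theta(t)}{nQ}\,\psi(ncx_i),\qquad
\dot x_j=\theta(t)(\ln Q)\,x_j .
\end{equation}
We write this vector field as $A(t)x+f(t,x)$, where $A(t)$ is its derivative at $x=0$.

\begin{proposition}\label{prop:block}
A block of type $(i,j,c)$ has the following properties.
\begin{itemize}
\item[(a)] Across the block, the linearized system acts as the shear $y\mapsto y+cy_ie_j$.
\item[(b)] A solution which enters the block at a point $x$ has norm at most $\|x\|+1/n$ throughout the block.
\item[(c)] $\|f(t,x)\|\le C\|x\|^r$ and $\|f(t,\cdot)\|_{C^r(B_1)}\le C$, with $C$ independent of $c$.
\item[(d)] $\|A(t)\|\le C(1+\ln Q)/n$.
\end{itemize}
\end{proposition}
\begin{proof}
The first slot divides $x_j$ by $Q$, the second adds $\psi(ncx_i)/(nQ)$, and the third multiplies by $Q$. The net effect is
\[
x_j\mapsto x_j+\tfrac1n\psi(ncx_i),
\]
and the modulus of this coordinate never exceeds its initial modulus plus $1/n$. This proves (b). Differentiation at $0$ gives (a).

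In the first and third slots, $f=0$ and $\|A(t)\|=\theta(t)\ln Q$. In the second slot,
\[
A(t)x=\theta(t)\frac cQ\,x_ie_j,\qquad f(t,x)=\frac{\theta(t)}{nQ}\,\chi(ncx_i)\,e_j .
\]
Since $|c|\le Q$, we get (d). Since $n|c|\le\omega$, we have
\[
\|f(t,x)\|\le C\frac{\omega^r}Q\|x\|^r,\qquad\|D_x^lf\|_0\le C\frac{\omega^l}Q\quad(1\le l\le k),\qquad[D_x^kf]_\beta\le C\frac{\omega^{r}}Q .
\]
As $\omega\ge1$ and $Q=\omega^r$, this proves (c).
\end{proof}

{\bf Factorization of the linear part}

Let $\bar\lambda:=(\lambda_1+\dots+\lambda_d)/d\le0$ and $\sigma_i:=\sum_{l\le i}(\lambda_l-\bar\lambda)$. Then $\sigma_0=\sigma_d=0$, and $\sigma_i\ge0$ because the $\lambda_l$ are nonincreasing. For $1\le i<d$, let $D_{n,i}$ multiply the $i$th coordinate by $e^{n\sigma_i}$ and the next one by $e^{-n\sigma_i}$. Then
\begin{equation}\label{product}
D_{n,1}\cdots D_{n,d-1}=\diag\big(e^{n(\lambda_1-\bar\lambda)},\dots,e^{n(\lambda_d-\bar\lambda)}\big).
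\end{equation}
We apply to each factor the identity
\begin{equation}\label{four}
\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}
=\begin{pmatrix}1&0\\a^{-1}-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\a-1&1\end{pmatrix}
\begin{pmatrix}1&-a^{-1}\\0&1\end{pmatrix}
\end{equation}
with $a=e^{n\sigma_i}\ge1$. This writes \eqref{product} as a product of $p$ shears. In \eqref{four}, one shear has a coefficient $c$ with $1+|c|=a$, and the other three have $|c|\le1$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Fill the first $3p$ slots of $[t_n,t_{n+1}]$ with the blocks of these $p$ shears, starting with the rightmost factor. In the last slot put
\[
\dot x=\theta(t)\,(n\bar\lambda-\ln2)\,x,
\]
which multiplies $x$ by $\frac12e^{n\bar\lambda}\le\frac12$. The resulting vector field is $C^\infty$. It is globally Lipschitz in $x$ on bounded time intervals, so all solutions are global. Assertion (ii) follows from Proposition~\ref{prop:block}(c).

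Every block in $[t_n,t_{n+1}]$ has $\ln Q\le Cn$, so $A$ is bounded by Proposition~\ref{prop:block}(d). By Proposition~\ref{prop:block}(a) and \eqref{product}, we have $X(t_{n+1},t_n)=\frac12\diag(e^{n\lambda_1},\dots,e^{n\lambda_d})$. Therefore
\[
X(t_n,0)=2^{1-n}\diag\big(e^{\lambda_1t_n},\dots,e^{\lambda_dt_n}\big).
\]
Since $A$ is bounded and $t_{n+1}-t_n=n=o(t_n)$, it follows that for $v\ne0$
\[
\lim_{t\to\infty}\frac{\ln\|X(t,0)v\|}t=\max\{\lambda_i:v_i\ne0\},\qquad
\lim_{t\to\infty}\frac{\ln\det X(t,0)}t=\sum_{i=1}^d\lambda_i .
\]
Together with Liouville's formula, this proves (i).

By Proposition~\ref{prop:block}(b), every solution of \eqref{main} satisfies
\[
\max_{t_n\le t\le t_{n+1}}\|x(t)\|\le\|x(t_n)\|+\frac pn,\qquad
\|x(t_{n+1})\|\le\frac12\Big(\|x(t_n)\|+\frac pn\Big).
\]
Hence $x(t)\to0$, uniformly for $x(0)$ in a bounded set. Given $\eps>0$, choose $\tau$ such that $\|x(t)\|\le\eps$ whenever $t\ge\tau$ and $\|x(0)\|\le1$. By continuous dependence, the same bound holds on $[0,\tau]$ if $\|x(0)\|$ is small enough. This proves (iii).

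Finally, let $d=2$ and $\lambda_1=-\lambda_2>0$, so that $p=4$ and $a=e^{n\lambda_1}$. Let $\mu(t)$ be the positive part of the largest eigenvalue of $\frac12(A(t)+A(t)^{\mathrm T})$. Then $\ln\|X(t,s)\|\le\int_s^t\mu$ for $t\ge s$. The function $\mu$ vanishes in the first slot of each block and in the last slot of $[t_n,t_{n+1}]$. Its integral is at most $1$ over the second slot of a block, and equals $\ln Q$ over the third. By the observation following \eqref{four},
\[
\int_{t_n}^{t_{n+1}}\mu(t)\,dt\le r\lambda_1n+4r\ln(2n)+4 .
\]
Summing over $n$ gives $\Omega\le r\lambda_1$. Strict inequality is excluded by (ii), (iii) and Theorem~\ref{thm:main}(a).
\end{proof}

\begin{remark}
The condition on the sum of the exponents is necessary. Suppose that $(S_r)$ holds and that all solutions starting in $B_\delta$ remain in $B_\eps$, where $\eps<\rho$. By Liouville's formula, the volume of $B_\delta$ is multiplied in time $t$ by at least $\exp(\int_0^t\tr A-d\kappa\eps^\gamma t)$. For a regular system with $\sum\lambda_i>0$ and small $\eps$ this factor is unbounded, which is impossible. Thus, for fixed finite $r$, a Lyapunov spectrum guarantees instability for all regular linear parts and all $f$ with $(S_r)$ if and only if its sum is positive.
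\end{remark}

\section{Instability for Other Classes of Equations}
\subsection{Orbits of autonomous systems}
Theorem~\ref{thm:main}(b) applies to the deviation from any bounded solution of a $C^\infty$ autonomous system on $\R^d$. For maps we have the following statement. Instability of an orbit is also called sensitive dependence at its initial point.

\begin{theorem}\label{thm:maps}
Let $U$ be an open subset of a Banach space $E$, and let $F:U\to E$ be locally of class $C^r$, $r>1$. Let $z_n=F^n(z_0)$, $n\ge0$, be an orbit contained in a compact subset of $U$, and suppose that
\[
\lambda:=\limsup_{n\to\infty}\frac1n\ln\|DF^n(z_0)\|>0 .
\]
Put $\Lambda:=\ln\sup_n\|DF(z_n)\|$.
\begin{itemize}
\item[(a)] If $r\lambda>\Lambda$, or if $F$ is $C^\infty$, then the orbit is unstable.
\item[(b)] For each $r>1$ there is a $C^r$ map of $[0,1]$ into itself with a stable orbit for which $\lambda$ exists as a limit and $r\lambda=\Lambda>0$.
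\end{itemize}
\end{theorem}
\begin{proof}
(a) In the $C^\infty$ case, choose $r$ with $r\lambda>\Lambda$. Put $A_n:=DF(z_n)$, $a_n:=e^\Lambda$ and $g_n(x):=F(z_n+x)-z_{n+1}-A_nx$. By compactness, the $g_n$ are uniformly bounded in $C^r$ on a common ball. Take $\lambda'\in(\Lambda/r,\lambda)$. By the uniform boundedness principle there is a unit vector $v$ with $\sup_ne^{-\lambda'n}\|DF^n(z_0)v\|=\infty$. Thus \eqref{gap} holds, and Proposition~\ref{prop:smooth} applies.

(b) Put
\[
c_n:=\frac12+\frac1n,\qquad\ell_n:=\frac1{10n^2},\qquad\omega_n:=\frac{4^{n/r}}{n^2},\qquad J_n:=[c_n-\ell_n,c_n+\ell_n].
\]
Fix $n_0\ge5$ such that $\omega_n\ge1/\ell_n$ for all $n\ge n_0$. Let $\zeta\in C_c^\infty(-2,2)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. With $\psi$ as in Section 4, define
\[
G_n(x):=4^{-n}\,\zeta\Big(\frac{x-c_n}{\ell_n}\Big)\Big(c_{n+1}+\ell_{n+1}\psi\big(\omega_n(x-c_n)\big)\Big),\qquad n\ge n_0 .
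\]
These functions take values in $[0,1]$ and have disjoint supports in $[\frac12,\frac34]$. Moreover $\|G_n\|_{C^r}\le C4^{-n}\omega_n^r=Cn^{-2r}$, which is summable. Let $G:[0,1]\to[0,1]$ be smooth, equal to $4x$ on $[0,\frac15]$ and to $0$ on $[\frac14,1]$. Then $F:=G+\sum_{n\ge n_0}G_n$ is a $C^r$ map of $[0,1]$ into itself.

Since $\frac14J_{n+1}\subset[0,\frac15]$, we have $F^{j+1}(J_n)\subset4^{j-n}J_{n+1}$ for $0\le j\le n$, and $F^{n+1}(c_n)=c_{n+1}$. Hence the length of $F^m(J_{n_0})$ tends to $0$ as $m\to\infty$. By continuity of the finitely many earlier iterates, the orbit of $z_0:=c_{n_0}$ is stable.

Along this orbit $F'=4$, except that $F'(c_n)=4^{-n}\ell_{n+1}\omega_n\in(0,1)$. So $\Lambda=\ln4$, and
\[
\ln(F^{n+1})'(c_n)=\ln(\ell_{n+1}\omega_n)=\frac nr\ln4+O(\ln n).
\]
Also $\ln(F^j)'(c_n)=O(n)$ for $0\le j\le n$, and the orbit reaches $c_n$ at time $n^2/2+O(n)$. Therefore $m^{-1}\ln(F^m)'(z_0)\to(\ln4)/r$.
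\end{proof}

\subsection{Navier--Stokes equations}
Linear instability is known to imply nonlinear instability for steady and for time-periodic viscous flows, see \cite{Yudovich,FPS}. Proposition~\ref{prop:smooth} removes the restriction on the time dependence.

Consider the Navier--Stokes equations in a smooth bounded domain in $\R^2$ or $\R^3$, with the no-slip condition. Let $L$ be the Stokes operator, including the viscosity, and let $\|\cdot\|$ be the $L^2$ norm. Let $V$ be the domain of $L^{1/2}$, with $\|u\|_V=\|L^{1/2}u\|$, and let $\mathcal B(u,v)$ be the Leray projection of $(u\cdot\nabla)v$. A perturbation $z$ of a solution $\bar u$, driven by the same force, satisfies
\begin{equation}\label{NS}
\dot z+Lz+\mathcal B(\bar u,z)+\mathcal B(z,\bar u)=-\mathcal B(z,z).
\end{equation}
Solutions are understood as mild solutions which are continuous in $V$.

\begin{theorem}\label{thm:NS}
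Let $\bar u:[0,\infty)\to V$ be continuous and bounded. Suppose that \eqref{NS} with right side $0$ has a solution $y$ with $y(0)\in V$ and $\limsup_{t\to\infty}t^{-1}\ln\|y(t)\|>0$. Then there are $\eps_0>0$ and arbitrarily small $s>0$ for which the solution of \eqref{NS} with $z(0)=sy(0)$ reaches $\|z(t)\|\ge\eps_0$ within its interval of existence.
\end{theorem}
\begin{proof}
We use the standard estimates of the Fujita--Kato theory \cite{FK},
\[
\|L^{-1/4}\mathcal B(u,v)\|\le C\|u\|_V\|v\|_V,\qquad\|L^\sigma e^{-tL}\|\le t^{-\sigma}\quad(0\le\sigma\le1).
\]
The first follows from H\"older's inequality and the embeddings of $V$ in $L^6$ and of the domain of $L^{1/4}$ in $L^3$. The second follows from the spectral theorem.

Thus the integral form of \eqref{NS} in $V$ has a kernel bounded by $C(t-\tau)^{-3/4}$. Complexify $V$, and give $C([n,n+1];V)$ the norm $\sup_te^{-b(t-n)}\|z(t)\|_V$. For large $b$, independent of $n$, the integral terms which are linear in $z$ have operator norm at most $\frac12$. The quadratic term is bounded uniformly in $n$. Hence there is $\rho>0$, independent of $n$, such that the Picard iterates converge uniformly for $\|z(n)\|_V<2\rho$, and the limit satisfies $\|z(t)\|_V\le C\|z(n)\|_V$.

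The iterates are polynomials in $z(n)$. So the maps $F_n:z(n)\mapsto z(n+1)$ are holomorphic and uniformly bounded on $B_{2\rho}$. By Cauchy's estimates they are uniformly bounded in $C^r(B_\rho)$ for every $r$. Applying $L^{5/8}$ to the integral equation produces the integrable kernel $(t-\tau)^{-7/8}$, and therefore
\[
\|L^{5/8}F_n(x)\|\le C_3\|x\|_V
\]
with $C_3$ independent of $n$.

The operators $A_n:=DF_n(0)$ are the time-one maps of the linearized equation. Since $\|y(t)\|\le C\|y(n)\|_V$ on $[n,n+1]$, condition \eqref{gap} holds in $V$ with $v=y(0)/\|y(0)\|_V$, constant $a_n$ and large $r$. Proposition~\ref{prop:smooth} gives $\eps<\rho$ and arbitrarily small $s$ such that $\|z(n-1)\|_V\le\eps<\|z(n)\|_V$ for some $n\ge1$. Then
\[
\eps<\|z(n)\|^{1/5}\|L^{5/8}z(n)\|^{4/5}\le\|z(n)\|^{1/5}(C_3\eps)^{4/5},
\]
and we may take $\eps_0=C_3^{-4}\eps$.
\end{proof}

\subsection{Fractional differential equations}
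For smooth nonlinearities, the theorem of \cite{CDST} extends to variable coefficients. Let $0<\alpha<1$, and consider the Caputo system $^{C\!}D^\alpha_{0+}x=A(t)x+f(t,x)$, that is,
\begin{equation}\label{Caputo}
x(t)=x(0)+\frac1{\Gamma(\alpha)}\int_0^t(t-\tau)^{\alpha-1}\big(A(\tau)x(\tau)+f(\tau,x(\tau))\big)\,d\tau .
\end{equation}

\begin{theorem}\label{thm:Caputo}
Let $A$ be continuous and bounded, and let $f$ satisfy $(S_r)$ for every $r$. Suppose that \eqref{Caputo} with $f=0$ has a solution $y$ with $\lambda:=\limsup_{t\to\infty}t^{-1}\ln\|y(t)\|>0$. Then the trivial solution of \eqref{Caputo} is unstable.
\end{theorem}
\begin{proof}
Normalize $v:=y(0)$ to be a unit vector. Put $w:=(2M+2)^{1/\alpha}$ and fix an integer $r\ge2$ with $r\lambda>w$. Take $\kappa,\rho$ for which both $(S_r)$ and $(S_{r+1})$ hold, and $\eps<\min\{1,\rho\}$ with $C_2\kappa\eps^\gamma\le1$. If the trivial solution is stable, there is $\delta>0$ such that the solutions $u(t,s)$ with $u(0,s)=\delta sv$, $s\in[0,1]$, are global and bounded by $\eps$.

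Fix $T>0$. By $(S_{r+1})$, the integral term in \eqref{Caputo} is an $r$ times continuously differentiable function of $x$ on the ball of radius $\rho$ in $C([0,T];\R^d)$. Its derivative is a weakly singular Volterra operator, and so has spectral radius $0$. By the implicit function theorem and uniqueness of solutions, $s\mapsto u(\cdot,s)\in C([0,T];\R^d)$ is $r$ times continuously differentiable. In particular,
\[
R:=\sup_{0\le t\le T}e^{-wt}\|u(t,\cdot)\|_r<\infty .
\]
Lemma~\ref{lem:tame} gives $\|f(t,u(t,\cdot))\|_r\le\|u(t,\cdot)\|_r$. Differentiating \eqref{Caputo} up to $r$ times in $s$, we obtain
\[
R\le\delta+\frac{(M+1)R}{\Gamma(\alpha)}\int_0^\infty\tau^{\alpha-1}e^{-w\tau}\,d\tau=\delta+\frac R2 .
\]
Hence $\|u(t,\cdot)\|_r\le2\delta e^{wt}$ for all $t\ge0$. Since $\partial_su(t,0)=\delta y(t)$, inequality \eqref{interp} yields $r\lambda\le w$, a contradiction.
\end{proof}

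\begin{remark}[Discussion of earlier work]\label{discussion}
(i) Our account of Chetaev's argument follows \cite{LK,Leonov}. Those works also discuss stable systems whose linearization has a positive exponent. The examples of this effect known to us have an irregular linear part, and so do not bear on the conjecture. The systems of Theorem~\ref{thm:example} with $\lambda_1>0$ are regular, asymptotically stable, and unstable in the sense of Krasovskii. Thus the conclusion in \cite{LK} cannot be strengthened to Lyapunov instability under the same hypotheses.

(ii) Proposition~\ref{prop:power} combines the usual bootstrap for instability, as in \cite[Section 5.1]{Henry}, with a choice of final times in the manner of Pliss \cite{Pliss}. We claim no novelty for this technique. For a quadratic nonlinearity it requires $2\lambda>\Omega$, however smooth $f$ is. Proposition~\ref{prop:smooth} is the step that removes this restriction.

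(iii) For interval maps, Ko\c{c}ak and Palmer \cite{KP} deduced sensitive dependence from positivity of a strengthened exponent, or of the usual exponent under an additional assumption on critical points. Theorem~\ref{thm:maps} shows that no additional assumption is needed for $C^\infty$ maps, in any dimension, and that one is needed in each finite smoothness class.

(iv) A threshold of the form $\Lambda/r$ is familiar from Yomdin's theory of volume growth \cite{Yomdin}. Burguet \cite{Burguet} used that theory to relate positive exponents of $C^\infty$ maps to entropy, for Lebesgue almost every initial point. Theorem~\ref{thm:maps}(a) concerns each individual orbit. The device of creating a fast oscillation which is small in $C^r$, and then magnifying it linearly, comes from the entropy examples of Misiurewicz \cite{Misiurewicz} and Buzzi \cite{Buzzi}; see also \cite{Burguet}. The map in Theorem~\ref{thm:maps}(b) is an adaptation of those examples, and the same device underlies \eqref{block}.
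\end{remark}

\begin{thebibliography}{99}
\bibitem{Burguet} D.~Burguet, Entropy of physical measures for $C^\infty$ dynamical systems, \emph{Comm. Math. Phys.} 375 (2020), 1201--1222.

\bibitem{Buzzi} J.~Buzzi, Intrinsic ergodicity of smooth interval maps, \emph{Israel J. Math.} 100 (1997), 125--161.

\bibitem{BVGN} B.F.~Bylov, R.E.~Vinograd, D.M.~Grobman and V.V.~Nemytskii, \emph{Theory of Lyapunov Exponents and its Applications to Problems of Stability} (in Russian), Nauka, Moscow, 1966.

\bibitem{Chetaev} N.G.~Chetaev, \emph{The Stability of Motion}, Pergamon Press, 1961.

\bibitem{CDST} N.D.~Cong, T.S.~Doan, S.~Siegmund and H.T.~Tuan, An instability theorem for nonlinear fractional differential systems, arXiv:1603.07904, 2016.

\bibitem{FPS} S.~Friedlander, N.~Pavlovi\'c and R.~Shvydkoy, Nonlinear instability for the Navier--Stokes equations, \emph{Comm. Math. Phys.} 264 (2006), 335--347.

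\bibitem{FK} H.~Fujita and T.~Kato, On the Navier--Stokes initial value problem I, \emph{Arch. Rational Mech. Anal.} 16 (1964), 269--315.

\bibitem{Henry} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem{Hormander} L.~H\"ormander, The boundary problems of physical geodesy, \emph{Arch. Rational Mech. Anal.} 62 (1976), 1--52.

\bibitem{KP} H.~Ko\c{c}ak and K.J.~Palmer, Lyapunov exponents and sensitive dependence, \emph{J. Dynam. Differential Equations} 22 (2010), 381--398.

\bibitem{Leonov} G.A.~Leonov, \emph{Strange Attractors and Classical Stability Theory}, St.~Petersburg University Press, 2008.

\bibitem{LK} G.A.~Leonov and N.V.~Kuznetsov, Time-varying linearization and the Perron effects, \emph{Internat. J. Bifur. Chaos} 17 (2007), 1079--1107.

\bibitem{Misiurewicz} M.~Misiurewicz, Diffeomorphism without any measure with maximal entropy, \emph{Bull. Acad. Polon. Sci.} 21 (1973), 903--910.

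\bibitem{Moser} J.~Moser, A rapidly convergent iteration method and non-linear partial differential equations I, \emph{Ann. Scuola Norm. Sup. Pisa} 20 (1966), 265--315.

\bibitem{Perron} O.~Perron, Die Stabilit\"atsfrage bei Differentialgleichungen, \emph{Math. Z.} 32 (1930), 703--728.

\bibitem{Pliss} V.A.~Pliss, On a conjecture of Smale, \emph{Differ. Uravn.} 8 (1972), 268--282.

\bibitem{Yomdin} Y.~Yomdin, Volume growth and entropy, \emph{Israel J. Math.} 57 (1987), 285--300.

\bibitem{Yudovich} V.I.~Yudovich, \emph{The Linearization Method in Hydrodynamical Stability Theory}, American Mathematical Society, 1989.
\end{thebibliography}

\end{document}
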